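\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathrm E}

\begin{document}

\title{Human response times for task lists of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From data on downloads and e-mail replies, Johansen \cite{joh} proposed that
human response times are distributed as $1/t$. The standard explanation is
Barab\'asi's list of $L$ tasks, in which the most urgent task is executed with
probability $p$ and a random one otherwise. An explicit formula for its response
time distribution has been available only for $L=2$. Here such a formula is
derived for all $L\ge2$ and $0<p<1$. It gives the $1/t$ law with its amplitude
and with an error bound that does not depend on $L$. For $p\ge1/2$ it also
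determines the whole distribution up to absolute constants, simultaneously in
$L$, $p$ and $t$. The $1/t$ law ends at $t\approx1/(1-p)$. In a long list it is
followed by the law $\frac23\sqrt{p(1-p)/\pi}\;t^{-3/2}$, then by a plateau, and
finally by an exponential tail with prefactor $t^{-1/(L-1)}$.
\end{abstract}

\section{Introduction}

Computer logs make it possible to measure how long people take to act on a piece
of information. Johansen \cite{joh} compared the downloads that followed an
Internet interview with the e-mail replies recorded by Eckmann, Moses and Sergi
\cite{eck}. In both cases the cumulative response grew logarithmically. For
e-mail, the fit
\begin{equation}\label{fit}
N(t)\approx a\ln\frac{t+c}{b}
\end{equation}
held over three decades with $a\approx0.14$. He proposed a general $1/t$ law and
compared responding to the escape from a trap in a glass \cite{bou}. A fit,
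however, does not tell us what fixes the amplitude, where the law ends, or what
replaces it.

Barab\'asi \cite{bar} traced the law to competition between tasks on a list of
fixed length $L$. V\'azquez \cite{vaz} solved this model for $L=2$, and Gabrielli
and Caldarelli \cite{gab} solved its transient for $L=2$ and $p=1$. Queues of
fluctuating length give the exponent $3/2$ instead \cite{gri}, and the two
exponents are usually assigned to two universality classes \cite{six}.

Less is known about lists with more than two tasks. Anteneodo \cite{ant} found
the stationary distribution of the priorities and an approximation to the
response time distribution. Her simulations showed an exponent $3/2$ for large
$L$, which the approximation misses. She related it to avalanches at the critical
priority and left the exact distribution as an open problem. Komj\'athy, Simon
and V\'ag\'o \cite{kom} proved that the model is ergodic and that the mean
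response time is $L$. Most recently, Vazquez \cite{atoms} treated a version with
finitely many priority levels. He expressed the distribution for any $L$ through
two birth--death chains, which can be evaluated for given parameters, and
explained the $1/t$ law for $p\to1$ by an argument about records. He also found a
plateau caused by the finite number of levels.

This paper solves the original model for every list length. We start from the
same two chains as \cite{ant,atoms}. The new step is an identity that expresses
each spectral weight through the derivative of its eigenvalue with respect to the
priority. It turns the average over priorities into an explicit density of escape
rates (Result~I). That density can then be estimated uniformly in all parameters,
which gives the $1/t$ law and everything beyond it (Result~II).

\section{Response to a List of Competing Tasks: Result I}

The model is the following. A step begins with $M=L-1\ge1$ old tasks on the list.
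A new task arrives with an independent priority, uniform on $(0,1)$. Any other
continuous distribution gives the same dynamics, since only the order matters.
With probability $p\in(0,1)$ the task of highest priority is then executed.
Otherwise one of the $L$ tasks is chosen uniformly and executed. The response
time $\tau$ of a task is the number of steps it spends on the list, so $\tau=1$
means execution on arrival. We write $P(t)=\Pr(\tau=t)$ in the stationary state,
which exists by \cite{kom}, and put
\[
\eps=1-p,\qquad \delta=\eps/L,\qquad \theta=1-\delta,\qquad \nu=1/\delta-2 .
\]
Thus $\delta$ is the probability per step that a given task is picked at random.
Note that $p=1-\delta(M+1)$, $\eps/2\le\delta M<\eps$ and $\nu>M-1$.

With $[y]_i=y(y-1)\cdots(y-i+1)$, define for $0\le m\le M$ and $0<x<1$
\begin{align}
F_m(\sigma,x)&=\sum_{i=0}^m(-1)^i\binom mi\frac{[\sigma]_i}{[\nu]_i}\,x^{m-i},
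\label{F}\\
\pi_m(x)&=\frac1{Z(x)}\,\frac{[\nu+1]_m}{m!}\Big(\frac{x}{1-x}\Big)^m,\label{pi}
\end{align}
where $Z(x)$ makes $\pi_0+\dots+\pi_M=1$. Set $B(x)=\pi_M(x)$ and $h(x)=pxB(x)$.

\begin{theorem}\label{exact}
For every $L\ge2$, $0<p<1$ and $t\ge2$,
\begin{equation}\label{main}
P(t)=\int_0^{1-2\delta}G(u)\,(\theta-u)^{t-2}\,du,\qquad
G(u)=\frac{\delta(u+\delta)}{u^2}\,H(u),
\end{equation}
where $H(u)$ is the sum of $h(x)$ over the roots $x\in(0,1)$ of the polynomial
$F_M(u/\delta,x)$. Moreover, $P(1)=\delta+p\int_0^1B(x)\,dx$.
\end{theorem}

\begin{proof}
\emph{The list.} Fix $x\in(0,1)$ and let $m$ be the number of old tasks with
priority below $x$. It increases when the new task lies below $x$ and the
executed one above, and it decreases in the opposite case. These events have
probabilities
\[
g_m=x\big(1-\delta(m+1)\big)\quad(m<M),\qquad d_m=(1-x)\delta m .
\]
So $m$ is a birth--death chain. The balance equations
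$\pi_mg_m=\pi_{m+1}d_{m+1}$ show that its stationary law is (\ref{pi}).

\emph{One task.} Now follow a new task of priority $x$. Let $\alpha_m$,
$0\le m<M$, be the probability that it survives its first step and then has $m$
tasks below it. Either there were $m$ below it and one above was executed, or
there were $m+1$ and one of these was executed. Using the balance equations,
\begin{equation}\label{alpha}
\alpha_m=\pi_m\big(1-\delta(m+1)\big)+\pi_{m+1}\delta(m+1)
=\frac{\delta(m+1)\pi_{m+1}}{x}.
\end{equation}
Summing the middle expression gives the probability of surviving the first step,
\[
W(x)=\sum_m\alpha_m=\theta-pB(x).
\]
This proves the formula for $P(1)$.

In each later step, the number of tasks below the followed one decreases with
probability $d_m$. If $m<M-1$, it increases with probability
$b_m=x(1-\delta(m+2))=\delta x(\nu-m)$. The task is executed at random with
probability $\delta$. If $m=M-1$, it is also executed by priority with
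probability $xp$, which equals $b_{M-1}$. The transition matrix on survival is
therefore $\theta I-A$, where
\[
(Af)_m=b_m(f_m-f_{m+1})+d_m(f_m-f_{m-1}),\qquad 0\le m<M,\quad f_M=0 .
\]
By (\ref{alpha}), $\alpha_mb_m=\alpha_{m+1}d_{m+1}$. Hence $A$ is symmetric for
the scalar product $\langle f,f'\rangle=\sum_m\alpha_mf_mf'_m$. It is tridiagonal
with nonzero off-diagonal entries, so its eigenvalues $u_1(x)<\dots<u_M(x)$ are
simple and smooth in $x$. Let $w_k(x)$ be the squared norm of the projection of
the constant vector $\one$ on the $k$th eigenvector. Then $\sum_kw_k=W$, and
\[
\Pr(\tau>t\mid x)=\langle\one,(\theta I-A)^{t-1}\one\rangle\qquad(t\ge1).
\]
Taking differences and averaging over $x$ gives, for $t\ge2$,
\begin{equation}\label{spec}
P(t)=\sum_{k=1}^M\int_0^1w_k\,(\delta+u_k)(\theta-u_k)^{t-2}\,dx .
\end{equation}

\emph{The eigenvalues.} The functions $x^{-m}F_m(\sigma,x)$ are the Krawtchouk
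polynomials ${}_2F_1(-m,-\sigma;-\nu;1/x)$, which also diagonalize the Ehrenfest
urn \cite{km}. Their recurrence \cite[Sec.~9.11]{kls} reads, for $m<M$,
\begin{equation}\label{rec}
(\nu-m)F_{m+1}=\big[\nu x+m(1-2x)-\sigma\big]F_m-mx(1-x)F_{m-1}.
\end{equation}
It is usually stated for integer $\nu$, but both sides are rational in $\nu$, so
it holds here too. From (\ref{F}) we also have
\begin{equation}\label{appell}
\partial_xF_m=mF_{m-1}.
\end{equation}
Put $\phi_m=x^{-m}F_m(u/\delta,x)$ and $\phi=(\phi_0,\dots,\phi_{M-1})$, and let
$e$ be the last coordinate vector. Then (\ref{rec}) says
\begin{equation}\label{Aphi}
A\phi=u\phi+b_{M-1}\phi_M\,e .
\end{equation}
The first $M-1$ rows of the eigenvalue equation determine an eigenvector from its
first entry. So the eigenvalues are exactly the zeros of $\phi_M$ as a function of
$u$, with eigenvectors $\phi$. At such a zero $\phi_{M-1}\ne0$, since otherwise
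the recurrence would force $\phi_0=0$.

\emph{The weights.} Let $u=u_k(x)$, and write
$\beta=\alpha_{M-1}b_{M-1}=p\delta MB$. Since $A\one=b_{M-1}e$,
\[
u\,\langle\one,\phi\rangle=\beta\,\phi_{M-1}.
\]
In particular $u\neq0$ and $w_k>0$. Differentiating (\ref{Aphi}) in $u$ and
taking the scalar product with $\phi$ gives
\[
\langle\phi,\phi\rangle=-\beta\,\phi_{M-1}\,\partial_u\phi_M .
\]
Finally, differentiating $F_M(u_k(x)/\delta,x)=0$ in $x$ and using (\ref{appell})
gives
\[
u_k'(x)=-\frac{M\phi_{M-1}}{x\,\partial_u\phi_M}.
\]
Together these three relations yield the key identity
\begin{equation}\label{key}
w_k=\frac{\langle\one,\phi\rangle^2}{\langle\phi,\phi\rangle}
=\frac{\beta x}{M}\,\frac{u_k'}{u_k^2}
=\delta\,h(x)\,\frac{u_k'(x)}{u_k(x)^2}.
\end{equation}
It follows that $u_k'>0$. At $x=0$ and $x=1$ the matrix $A$ is triangular, and its
diagonal gives
\begin{equation}\label{ends}
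u_k(0)=(k-1)\delta,\qquad u_k(1)=(k-1)\delta+p\le1-2\delta .
\end{equation}
We may thus use $u=u_k(x)$ as the integration variable in the $k$th term of
(\ref{spec}). Each root $x\in(0,1)$ of $F_M(u/\delta,x)$ belongs to exactly one
$k$, so the result is (\ref{main}).
\end{proof}

For $L=2$ the only root is $x=u/p$, and $B(x)=\theta x/(\delta+px)$. Then
$G=\delta\theta/p$ on $(0,p)$, and
\[
P(t)=\frac{\delta\theta}{p}\,\frac{\theta^{t-1}-\delta^{t-1}}{t-1},
\]
which is the formula of \cite{vaz}. The factor $1/(t-1)$ arises because $G$ is
constant. For longer lists $G$ is nearly constant only for $\eps\ll u<p$, and its
behavior at smaller $u$ produces the other regimes.

\section{Response Times on All Scales: Result II}

Fix $p_0\in(0,1/2]$. Throughout this section we assume
\[
p_0\le p<1\qquad\text{and}\qquad L\ge2(1-p)/p .
\]
The second condition means $\delta\le p/2$, and it holds for every $L\ge2$ when
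$p\ge1/2$. The constants implied by $O(\cdot)$, $\lesssim$ and $\gtrsim$ depend
only on $p_0$, and $\asymp$ means that both $\lesssim$ and $\gtrsim$ hold.

\begin{theorem}\label{laws}
\emph{(a)} For all $t\ge2$,
\begin{equation}\label{global}
P(t)\asymp(1-\delta)^t\left[\frac{\eps}{t\sqrt{1+\eps t}}
+\frac{\eps\delta}{(1+\delta t)^{1/(L-1)}}\right].
\end{equation}
\emph{(b)} For $2\le t\le1/\eps$,
\begin{equation}\label{one}
P(t)=\frac{L-1}{L}\;\frac{\eps}{t-1}
\left[1+O\Big(\eps t\,\Big(1+\ln\frac1{\eps t}\Big)\Big)\right].
\end{equation}
\emph{(c)} If $L\to\infty$ and $\eps t\to\infty$ while $\delta t$ stays bounded,
then
\begin{equation}\label{three}
P(t)=\big(1+o(1)\big)\exp(-\delta t)
\left[\frac23\sqrt{\frac{p\eps}{\pi}}\;t^{-3/2}+\eps\delta\right].
\end{equation}
Here $p$ may be fixed or may vary with $L$.
\end{theorem}

A long list therefore passes through four regimes:
\begin{center}
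\begin{tabular}{ll}
range & $P(t)$\\ \hline
$2\le t\ll1/\eps$ & $\eps/(t-1)$\\
$1/\eps\ll t\ll L^{2/3}/\eps$ & $\frac23\sqrt{p\eps/\pi}\;t^{-3/2}$\\
$L^{2/3}/\eps\ll t\ll L/\eps$ & $\eps^2/L$\\
$t\gg L/\eps$ & of order $(\eps^2/L)(\delta t)^{-1/(L-1)}(1-\delta)^t$
\end{tabular}
\end{center}

To prove the theorem we estimate in turn the function $h$, the roots at which it
is evaluated, and the density $G$. Put
\[
x_c=\delta M/\theta,\qquad x_*=M/\nu=\delta M/(1-2\delta).
\]
Our assumptions give $\delta\le1/4$, and hence
\[
\delta\le1/\nu\le2\delta,\qquad x_*\asymp\eps,\qquad 1-x_*\ge p/2,\qquad
0\le x_*-x_c\le3\delta .
\]

\begin{lemma}\label{hl}
The function $h$ is increasing, and
$\theta(x-x_c)_+\le h(x)\le\theta(x-x_c)_++\delta\sqrt M$.
\end{lemma}

\begin{proof}
Let $m$ have the law (\ref{pi}) and put $n=M-m$. This law increases
stochastically with $x$, so $B$ and $h$ increase and $\E n$ decreases. Extend the
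formula for $g_m$ to $g_M=xp$. Then $g_m-d_m=\theta(x-x_c)+\delta n$. Summing the
balance equations gives $\E(g_m-d_m)=xpB$, that is,
\[
h(x)=\theta(x-x_c)+\delta\,\E n .
\]
This identity, which is equivalent to Eq.~(9) of \cite{ant}, proves the lower
bound. Summing the balance equations with weights $M-m$ gives
$\E[n(g_m-d_m)]=\E d_m\le\delta M$. At $x=x_c$ this says $\E n^2\le M$, so
$\E n\le\sqrt M$ for all $x\ge x_c$. This is the upper bound for $x\ge x_c$. For
$x<x_c$ use $h(x)\le h(x_c)$.
\end{proof}

By (\ref{ends}), for $0<u<p$ the sum $H(u)$ has one term for each $k\le M$ with
$(k-1)\delta<u$. Each term is positive and increases with $u$. So $H$ is
increasing on $(0,p)$, and it is enough to estimate it at multiples of $\delta$.

\begin{lemma}\label{roots}
Let $j$ be an integer with $1\le j\le M$ and $j\delta<p$. Then
$H(j\delta)\lesssim\delta j^{3/2}\sqrt M$, and the reverse bound holds if
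$j\ge2$. If $j\to\infty$ and $j/M\to0$, then
\[
H(j\delta)=\Big(\frac4{3\pi}+o(1)\Big)\,\delta j^{3/2}\sqrt{pM}.
\]
\end{lemma}

\begin{proof}
Since $\binom Mi[j]_i=\binom ji[M]_i$, we have $F_M(j,x)=x^{M-j}F_j(M,x)$. The
$j$ distinct roots $\xi_1,\dots,\xi_j$ that enter $H(j\delta)$ are therefore all
the roots of $F_j(M,x)$. By Lemma~\ref{hl},
\begin{equation}\label{Hj}
0\le H(j\delta)-\theta\sum_l(\xi_l-x_*)_+\lesssim j\delta\sqrt M .
\end{equation}

We first locate the roots. If $x=\xi_l$, then (\ref{rec}) shows that $M$ is an
eigenvalue of the symmetric tridiagonal $j\times j$ matrix with diagonal entries
$\nu x+m(1-2x)$, $0\le m<j$, and off-diagonal entries
$\sqrt{x(1-x)(\nu-m)(m+1)}$, $0\le m<j-1$. Gershgorin's theorem gives
\[
|\nu x-M|\le j+2\sqrt{j\nu x}.
\]
Hence $(\sqrt{\nu x}-\sqrt j)^2\le3M$, so $\sqrt{\nu x}\le(1+\sqrt3)\sqrt M$, and
\begin{equation}\label{spread}
|\xi_l-x_*|\le7\sqrt{jM}/\nu .
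\end{equation}
With (\ref{Hj}) this proves the upper bound.

For $j\ge2$, the three leading coefficients of $F_j(M,x)$ give
\[
\sum_l(\xi_l-x_*)=0,\qquad
\sum_l(\xi_l-x_*)^2=\frac{j(j-1)\,x_*(1-x_*)}{\nu-1}\gtrsim j^2\delta^2M .
\]
The lower bound now follows from (\ref{Hj}), (\ref{spread}) and
\[
\sum_l(\xi_l-x_*)_+=\frac12\sum_l|\xi_l-x_*|
\ge\frac{\sum_l(\xi_l-x_*)^2}{2\max_l|\xi_l-x_*|}.
\]

For the limit we use the classical equations of Stieltjes for the zeros
\cite[Sec.~6.7]{sze}. Take $m=j-1$ and $\sigma=M$ in (\ref{rec}), and use
(\ref{appell}) to express $F_{j-1}$ and $F_{j-2}$ as derivatives of $F_j$. At a
root this gives
\[
\xi_l(1-\xi_l)\sum_{r\ne l}\frac2{\xi_l-\xi_r}
=\nu(\xi_l-x_*)+(j-1)(1-2\xi_l).
\]
Write $\xi_l=x_*+sz_l$ with $s^2=jx_*(1-x_*)/\nu$. The $z_l$ are bounded by
(\ref{spread}), and $s/x_*\le\sqrt{j/M}\to0$. So, uniformly in $l$,
\[
\frac2j\sum_{r\ne l}\frac1{z_l-z_r}=z_l+o(1).
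\]
Multiply by $z_l^k/j$, sum over $l$, and symmetrize the left side in $l$ and $r$.
The moments $\mu_k=j^{-1}\sum_lz_l^k$ then satisfy $\mu_0=1$, $\mu_1=0$ and
\[
\mu_{k+1}=\sum_{i=0}^{k-1}\mu_i\,\mu_{k-1-i}+o(1).
\]
This is the recursion for the moments of the semicircle law on $[-2,2]$, to which
the empirical law of the $z_l$ therefore converges. In particular,
\[
\frac1j\sum_l(z_l)_+\to\frac1{2\pi}\int_0^2z\sqrt{4-z^2}\,dz=\frac4{3\pi}.
\]
Since $\delta\to0$, we have $\theta\to1$ and $s\sim\delta\sqrt{jMp}$. The error in
(\ref{Hj}) is of relative order $j^{-1/2}$, and the claim follows.
\end{proof}

\begin{lemma}\label{Gl}
\emph{(i)} For $u\ge\delta$ we have $G(u)\lesssim\sqrt{\eps\min(u,\eps)}$. The
reverse bound holds for $2\delta\le u<p$.

\noindent\emph{(ii)} For $\eps\le u<p$ we have $G(u)=\delta M\,(1+O(\eps/u))$.

\noindent\emph{(iii)} If $u/\delta\to\infty$ and $u/\eps\to0$, then
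$G(u)\sim\frac4{3\pi}\sqrt{p\eps u}$.
\end{lemma}

\begin{proof}
Recall that $G=(1+\delta/u)\,\delta H/u$. For $\delta M\le u<p$, all $M$ roots lie
in $(0,1)$ by (\ref{ends}), and by (\ref{F}) their sum is $Mu/(1-2\delta)$. From
$\theta(x-x_c)\le h(x)\le px$ and $p\le1-2\delta$ we get
\begin{equation}\label{vieta}
M(u-\delta M)\le H(u)\le Mu .
\end{equation}
This proves (ii).

For the upper bound in (i), first let $\delta\le u\le\min(\delta M,p/2)$. Then
$j=\lceil u/\delta\rceil$ satisfies the hypotheses of Lemma~\ref{roots}, and
$H(u)\le H(j\delta)$ gives $G\lesssim\delta\sqrt{jM}\lesssim\sqrt{\eps u}$. For
larger $u$ we have $\min(u,\eps)\asymp\eps$. There $H\le2Mu$, either by
(\ref{vieta}) or because $H\le pM$ and $u\ge p/2$. Hence $G\lesssim\eps$.

For the lower bound, (\ref{vieta}) gives $G\ge\delta M/2$ if $u\ge2\delta M$.
Otherwise $j=\min(\lfloor u/\delta\rfloor,M)$ satisfies $j\ge2$ and
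$j\ge u/(2\delta)$, and $H(u)\ge H(j\delta)$ gives $G\gtrsim\sqrt{\eps u}$.

Part (iii) follows from Lemma~\ref{roots} at $j=\lfloor u/\delta\rfloor$ and
$j=\lceil u/\delta\rceil$, since $\delta M\sim\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{laws}]
Split (\ref{main}) as $P=P_<+P_>$, according to whether $u<\delta$ or
$u\ge\delta$. Only $k=1$ contributes to $P_<$. Since $F_M(1,x)=x^{M-1}(x-x_*)$, we
have $u_1(x_*)=\delta$, and so
\begin{equation}\label{low}
P_<(t)=\int_0^{x_*}w_1\,(\delta+u_1)(\theta-u_1)^{t-2}\,dx .
\end{equation}
We use repeatedly that $(\theta-u)^{t-2}\lesssim\theta^t\exp(-tu)$ for
$0\le u\le\theta$.

\emph{Upper bound in (a).} Lemma~\ref{Gl}(i) gives
\begin{equation}\label{up1}
P_>(t)\lesssim\theta^t\int_0^\infty\sqrt{\eps\min(u,\eps)}\,\exp(-tu)\,du
\lesssim\theta^t\min\Big(\frac\eps t,\frac{\sqrt\eps}{t^{3/2}}\Big),
\end{equation}
which is of the order of the first term of (\ref{global}).

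For $x<x_*$, the number $\sigma=u_1(x)/\delta$ lies in $(0,1)$. The equation
$F_M(\sigma,x)=0$ then becomes a sum of positive terms,
\[
\frac1\sigma=\sum_{i=1}^M\binom Mi
\frac{(1-\sigma)(2-\sigma)\cdots(i-1-\sigma)}{[\nu]_i\,x^i}
\le\sum_{i=1}^M\frac{[M]_i}{[\nu]_i\,x^i}
\le M\Big(\frac{x_*}x\Big)^M\le\Big(\frac{2x_*}x\Big)^M .
\]
Since $w_1\le1$, (\ref{low}) yields
\begin{equation}\label{up2}
P_<(t)\lesssim\delta\theta^t\int_0^{x_*}
\exp\Big[-\delta t\Big(\frac x{2x_*}\Big)^M\Big]dx
\lesssim\frac{\eps\delta\,\theta^t}{(1+\delta t)^{1/M}}.
\end{equation}
In the last step the integral is bounded both by $x_*$ and by
$2x_*\Gamma(1+1/M)(\delta t)^{-1/M}$.

\emph{Lower bound in (a).} The mean of the eigenvalues with weights $w_k/W$ is
\begin{equation}\label{ubar}
\bar u(x)=\langle\one,A\one\rangle/W=p\delta MB/W .
\end{equation}
Jensen's inequality applied to (\ref{spec}) gives
$P(t)\ge\delta\int_0^1W(\theta-\bar u)^{t-2}dx$. For $x\le1/2$,
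\[
B\le\frac{\pi_M}{\pi_0}\le\frac{(2x/\delta)^M}{M!}\le\Big(\frac{11x}{\eps}\Big)^M .
\]
Let $x\le x_0=(\eps/88)(1+\delta t)^{-1/M}$. Then $B\le8^{-M}/(1+\delta t)$, so
$W\ge1/2$ and $\bar u\le1/(4t)$. Bernoulli's inequality gives
$(\theta-\bar u)^{t-2}\ge\frac23\theta^t$. Hence $P(t)\ge\delta x_0\theta^t/3$,
which is of the order of the second term of (\ref{global}).

If $\delta t>p/8$, then $\eps/t\lesssim\eps\delta/(1+\delta t)$, so the first term
is bounded by a constant times the second. If $\delta t\le p/8$, restrict
(\ref{main}) to $p/(4t)\le u\le p/(2t)$. On this interval $2\delta\le u<p$ and
$(\theta-u)^{t-2}\ge\theta^t/3$. Lemma~\ref{Gl}(i) then gives
\[
P(t)\gtrsim\theta^t\,t^{-1}\sqrt{\eps\min(1/t,\eps)},
\]
which is of the order of the first term. This proves (a).

\emph{Proof of (b).} Here $\eps\le1/2\le p$. By (\ref{up2}), $P_<=O(\eps^2)$. The
intervals $[\delta,\eps]$ and $[p,1-2\delta]$ have length at most $\eps$, and
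$G\lesssim\eps$ on them, so they contribute $O(\eps^2)$ as well. By
Lemma~\ref{Gl}(ii),
\[
P(t)=\delta M\int_\eps^p(\theta-u)^{t-2}du
+O\Big(\eps^2+\eps^2\int_\eps^1\exp(-tu)\,\frac{du}u\Big).
\]
The first integral equals $1/(t-1)+O(\eps)$, and the second is at most
$1+\ln(1/\eps t)$. This is (\ref{one}).

\emph{Proof of (c).} In (\ref{low}) put $x=\kappa x_*$ with $\kappa\in(0,1)$
fixed, and choose $\kappa'\in(\kappa,1)$. For large $L$ and
$\kappa'M\le m+1\le M$ we have $x\le\delta(m+1)$, and so
\[
\frac{\pi_{m+1}}{\pi_m}\le\frac{x}{\delta(m+1)}
\le\frac{\kappa}{\kappa'(1-2\delta)} .
\]
The right side stays below a constant smaller than $1$, so $B$ is exponentially
small in $M$. Thus $W\to1$, and $u_1\le\bar u=o(\delta)$ by (\ref{ubar}). Since
$u_k\ge\delta$ for $k\ge2$, we also have $W-w_1\le W\bar u/\delta\to0$. Bounded
convergence in $\kappa$, together with $x_*\sim\eps$, gives
\[
P_<(t)\sim\eps\delta\exp(-\delta t).
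\]

For $P_>$ we may pass to a subsequence on which $\delta t$ converges. If the
limit is positive, then $\sqrt\eps\,t^{-3/2}=o(\eps\delta)$. By (\ref{up1}), both
$P_>$ and the first term of (\ref{three}) are then negligible. If the limit is
zero, put $u=v/t$. For fixed $v>0$, Lemma~\ref{Gl}(iii) applies and
$(\theta-u)^{t-2}\to\exp(-v)$. Lemma~\ref{Gl}(i) supplies the dominating function
$\sqrt v\exp(-v)$, up to a constant. Hence
\[
P_>(t)\sim\frac4{3\pi}\sqrt{p\eps}\;\Gamma(3/2)\,t^{-3/2}
=\frac23\sqrt{\frac{p\eps}\pi}\;t^{-3/2}.\qedhere
\]
\end{proof}

The logarithmic form (\ref{fit}) follows for the tasks that are not executed on
arrival.

\begin{corollary}
For all $L\ge2$, $p\ge1/2$ and $2\le t\le1/\eps$,
\begin{equation}\label{log}
\Pr(\tau\le t\mid\tau\ge2)=\frac{\ln t+O(1)}{\ln(1/\eps)},
\end{equation}
with an absolute constant in the error term.
\end{corollary}

\begin{proof}
Summing (\ref{one}) gives $\Pr(2\le\tau\le t)=\delta M(\ln t+O(1))$, because
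$\sum_{t\le1/\eps}\eps\,(1+\ln(1/\eps t))$ is bounded. Summing (\ref{global})
gives $\Pr(\tau>1/\eps)=O(\eps)$. Hence
$\Pr(\tau\ge2)=\delta M(\ln(1/\eps)+O(1))$. Taking the ratio proves (\ref{log})
for small $\eps$. For $\eps$ bounded away from zero the claim is trivial.
\end{proof}

\section{Discussion}

Within the priority model, the $1/t$ law of \cite{joh} holds for every list
length, and the slope in (\ref{fit}) is $a\approx1/\ln(1/\eps)$ whatever the
value of $L$. The measured slope $a\approx0.14$ would correspond to $\eps$ of
order $10^{-3}$. The law ends at $t\approx1/\eps$, which for a long list is much
earlier than the exponential cutoff at $L/\eps$. Between these scales lie the
$t^{-3/2}$ law seen in the simulations of \cite{ant}, now with its amplitude and
range, and a plateau. The exponents $1$ and $3/2$ thus belong to two time windows
of one list of fixed length. The approximation $t^{-1}(1-\delta)^t$ of \cite{ant}
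describes the far tail only for $L=2$, since the true prefactor is
$t^{-1/(L-1)}$.

Theorem~\ref{exact} also gives a precise form to Johansen's analogy with traps.
The response time of a deferred task is distributed as the time to escape from a
trap whose escape probability $u+\delta$ is drawn with density proportional to
$G(u)/(u+\delta)$. This was pointed out for $L=2$ in \cite{atoms}. By
Lemma~\ref{Gl}(ii), the density is close to a multiple of $1/u$ for
$\eps\ll u<p$ and every $L$. That is the density produced by uniformly distributed
barrier heights.

Johansen asked whether the law describes each individual or only a population. In
the model it describes both. By the ergodic theorem of \cite{kom}, the long-run
frequencies of one individual are the probabilities $P(t)$ computed here. The
error in (\ref{one}) is uniform in $L$ and $p$, so a mixture of individuals with
different parameters has the same $1/(t-1)$ form for $t$ well below all their
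values of $1/\eps$.

These are theorems about a model, and no new data have been analyzed. Time is
counted in executed tasks. For $p$ near $1$, the deferred tasks described by
(\ref{log}) are only a fraction of order $\eps\ln(1/\eps)$ of all tasks. Heavy
tails can also come from cycles of activity \cite{mal} or from heterogeneous
rates \cite{mol}. Theorem~\ref{laws} suggests a test of the priority explanation:
in a long list, the single parameter $\eps$ must fix the amplitude of the $1/t$
law, the time at which it steepens, and the amplitude of the $t^{-3/2}$ law that
follows.

\end{document}
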